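\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\nin}{\par\noindent}
\newcommand{\bs}{\par\bigskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\sk}{\par\smallskip}
\newcommand{\q}{\quad}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Kc}{{\mathcal K}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Qc}{{\mathcal Q}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\tpsi}{\widetilde{\psi}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\ddd}{{\rm d}}
\newcommand{\dlog}{{\rm dlog}\,}
\newcommand{\ex}{{\rm ex}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\IC}{{\rm IC}}
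\newcommand{\Res}{{\rm Res}}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\begin{document}
\title[Multiplicities of roots of $b$-functions]
{Multiplicities of the Roots of Bernstein-Sato Polynomials of Hyperplane Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a combinatorial formula for the multiplicity of $-j/e$ as a root of the Bernstein-Sato polynomial of an arbitrary reduced hyperplane arrangement in $\C^n$. It is valid for all but at most $2n$ numerators $j$ for each denominator $e$, and some exceptions are unavoidable by an example of Walther. For $0<\al<1$ we prove that the multiplicity of $-\al$ never exceeds that of $\al-2$, so that one half of the symmetry known for free arrangements holds in general. We also determine the nilpotency order of the monodromy on the nearby cycle sheaf for every eigenvalue. As applications, we answer Tomari's question whether the Bernstein-Sato polynomial recognizes generic arrangements, and we obtain the multiplicities of all the roots in the case of 3 variables.
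\end{abstract}
\maketitle

\centerline{\bf Introduction}
\bs\nin
Let $f=\ell_1\cdots\ell_d$ be a reduced equation of a central hyperplane arrangement $D$ in $X=\C^n$. We assume that the linear forms $\ell_i$ span the dual space of $X$. The Bernstein-Sato polynomial $b_f(s)$ is the monic generator of the ideal of polynomials $b(s)$ with
$$b(s)f^s\in\D_X[s]f^{s+1}.$$
Write $m_{\al}$ for its order of vanishing at $s=-\al$. By Kashiwara \cite{Ka1} and M.~Saito \cite[Theorem~1]{Sa2}, we have $m_{\al}=0$ unless $\al\in\Q\cap(0,2)$, and $m_1=n$. If $D$ is generic (any $n$ of the $\ell_i$ are independent) and $d>n\ges 2$, then by \cite{Wa1}, \cite{Sa2}
$$b_f(s)=(s+1)^{n-1}\prod_{k=n}^{2d-2}\Bigl(s+\frac{k}{d}\Bigr).\leqno(0.1)$$
\sk
Much is now known about the {\it set} of roots. It is combinatorial for free arrangements, and its part in $[-1,0)$ is combinatorial for tame ones, see \cite{Mai}, \cite{Ba1}. For $n=3$ it was determined by Bath \cite{Ba2}. For indecomposable $D$, Davis and Yang \cite{DaYa} and Wu \cite{Wu} have recently proved that $-n/d$ is a root, and \cite{DaYa} shows the same for $-k/d$ with $n<k<d$. On the other hand, Walther \cite{Wa2} found two arrangements in $\C^3$ with the same intersection lattice such that $-16/9$ is a root for only one of them.
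\sk
Less is known about the multiplicities. There is an upper bound in terms of dense edges, and a cohomological criterion for certain roots to be double, see \cite[Theorems~2 and 3.8]{Sa2}. For free arrangements we have $m_{\al}=m_{2-\al}$ by Narv\'aez Macarro \cite{Na}. For general hypersurfaces, L\H{o}rincz and Yang \cite{LoYa} relate the multiplicities to weight filtrations and to the monodromy. In this paper we compute $m_{\al}$ for every reduced arrangement, apart from a few values of $\al$ with each denominator.
\sk
Put $I=\{1,\dots,d\}$. For $F\subset I$ let $X_F$ be the common zero set of the $\ell_i$ ($i\in F$), and $r(F)$ its codimension. We call $F$ a {\it flat} if no other $\ell_i$ vanishes on $X_F$. For flats $F\subset F'$, the {\it minor} $F'/F$ is the family of linear forms $\ell_i$ ($i\in F'\setminus F$) on $X_F/X_{F'}$, some of which may be proportional. It is {\it connected} if it cannot be divided into two nonempty families whose linear spans meet only in $0$. We say that a chain of flats
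$$\emptyset=F_0\subsetneq F_1\subsetneq\cdots\subsetneq F_k$$
of length $k\ges 0$ is {\it connected} if all the $F_p/F_{p-1}$ are connected, and we put
$$d_p=|F_p|-|F_{p-1}|,\q r_p=r(F_p)-r(F_{p-1}).$$
For a positive integer $e$, let $c(e)$ be the largest length of a connected chain such that $e$ divides every $d_p$. For $\al\in\Q\cap(0,2)$, let $c_{\al}$ be the largest length of a connected chain such that
$$\al d_p\in\Z\q\hbox{and}\q r_p\les\al d_p\les 2d_p-r_p\q\hbox{for every}\,\,p.\leqno(0.2)$$
These numbers depend only on the intersection lattice, and $c_{\al}=c_{2-\al}$.
\ms\nin
{\bf Theorem~1.} {\it Let $\al=j/e\in(0,2)$ with $j,e$ coprime positive integers. Then $c_{\al}\les m_{\al}\les c(e)$. Moreover
$$m_{\al}=c_{\al},$$
except possibly when $\al<1$ and $j\les n-3$, or $\al>1$ and $2e-j\les n-1$. In particular, $m_{\al}=c(e)$ for $n\les j\les 2e-n$.}
\ms
For $e=1$ this is Saito's equality $m_1=n$. Walther's example has $2e-j=2=n-1$, so the second exceptional range cannot be shortened in general. We do not obtain a closed formula in the exceptional cases. There we have only the above inequalities, the next theorem, and a description of $m_{\al}$ by lattices in twisted cohomology, see Proposition~(1.4).
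\sk
The roots below $-1$ are reached through the following inequality, which has no exceptions and requires no freeness or tameness.
\ms\nin
{\bf Theorem~2.} {\it We have $m_{\al}\les m_{2-\al}$ for $0<\al<1$.}
\ms
Let $\psi_{f,\la}\C_X$ be the generalized $\la$-eigenspace of the monodromy on the nearby cycle sheaf, viewed as a shifted perverse sheaf, and let $N$ be the logarithm of the unipotent part of the monodromy.
\ms\nin
{\bf Theorem~3.} {\it If $\la$ has order $e$, then $c(e)$ is the smallest integer $k\ges 0$ such that $N^k=0$ on $\psi_{f,\la}\C_X$.}
\ms
M.~Tomari asked whether (0.1) characterizes generic arrangements, see \cite[Remark~3.10(ii)]{Sa2}. The answer is affirmative in every dimension.
\ms\nin
{\bf Corollary~1.} {\it Assume $d>n\ges 2$. If $(0.1)$ holds, then $D$ is generic.}
\ms
For $n=3$, the calculation of $b_f(s)$ in \cite{Sa2} covered degree at most $7$ with at most triple points. In general we get the following.
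\ms\nin
{\bf Corollary~2.} {\it If $n=3$, then
$$b_f(s)=\Bigl(s+2-\frac{2}{d}\Bigr)^{\varepsilon}\prod_{\al\in\Q\cap(0,2)}(s+\al)^{c_{\al}},$$
where $\varepsilon\in\{0,1\}$, and $\varepsilon=0$ if $c_{2-2/d}>0$.}
\ms
Bath \cite{Ba2} decides whether $-2+2/d$ is a root, so this completes the determination of $b_f(s)$ in 3 variables.
\sk
The upper bounds come from torus actions on the strata of an embedded resolution. The lower bounds use a vanishing theorem on the log canonical model of the complement. The idea of deducing the non-vanishing of a twisted cohomology class from such a vanishing theorem goes back to Esnault and Viehweg \cite{EsVi}. Theorem~2 follows from an analogue of the Euler-Jacobi formula for twisted intersection numbers. As in \cite{Mai}, \cite{DaYa}, \cite{Wu}, it is useful here to give each hyperplane its own exponent.
\sk
Section~1 expresses the multiplicities in terms of twisted cohomology. Sections~2 and 3 contain the upper and lower bounds. Section~4 is devoted to Theorem~2. In Section~5 we deduce the remaining assertions and give examples.

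\bs\bs
\centerline{\bf 1. Preliminaries}
\bs\nin
In this section we translate the multiplicities into a comparison of three lattices in a vector space over $\C(s)$.
\ms\nin
{\bf 1.1.~Flats.} For a flat $F$, put $f_F=\prod_{i\in F}\ell_i$, a polynomial on $X/X_F$. The local Bernstein-Sato polynomial of $f$ at a general point of $X_F$ is $b_{f_F}(s)$, which therefore divides $b_f(s)$. A nonempty flat $F$ is {\it dense} if $F/\emptyset$ is connected.
\sk
A minor $F'/F$ is the direct sum of its connected components $C_1,\dots,C_t$. The sets $F\cup C_1\cup\dots\cup C_i$ are flats, and the successive minors are the $C_i$. So every chain has a {\it connected refinement}, whose minors are the components of the minors of the given chain.
\ms\nin
{\bf 1.2.~Localization at a root.} Until the end of Section~4 we fix $\beta=j/e\in(0,1)$ in lowest terms, and put
$$\la=\exp(-2\pi i\beta),\q\si=s+\beta,\q R=\C[\si]_{(\si)}.$$
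For an $R$-module $L$, let $\ex(L)$ be the smallest $k\ges 0$ with $\si^kL=0$. Consider
$$M_a:=(\D_X\otimes R)f^{s+a}\,\subset\,M:=\Oc_X[f^{-1}]\otimes R\,f^s\q(a\in\Z).$$
Then $\ex(M_a/M_{a+1})=m_{\beta-a}$. Since the roots lie in $(-2,0)$, we have $M_a=M_1$ for $a\ges 1$, and $M_a=M$ for $a\les-1$. By \cite{Ka2}, \cite{Ma}, the $\D_X$-module $M/M_1$ is regular holonomic and corresponds to $\psi_{f,\la}\C_X[n-1]$, with $\si$ corresponding to a nonzero multiple of $N$. Denoting by $\nu_{\beta}$ the nilpotency order of $N$, we get
$$m_{\beta}=\ex(M_0/M_1),\q m_{\beta+1}=\ex(M_{-1}/M_0),\q\nu_{\beta}=\ex(M_{-1}/M_1).\leqno(1.2.1)$$
In particular (compare \cite{LoYa}),
$$\max(m_{\beta},m_{\beta+1})\les\nu_{\beta}\les m_{\beta}+m_{\beta+1}.\leqno(1.2.2)$$
\ms\nin
{\bf 1.3.~Twisted cohomology.} Choose $\gamma\in\R\setminus\Q$, and $\ell_0=1+\ell$ with $\ell$ a general linear form. On $U=X\setminus\{\ell_0f=0\}$ consider the connection
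$$\nabla=\ddd+s\,\dlog f+\gamma\,\dlog\ell_0,$$
and put $H=H^n(\Gamma(U,\Om_U^{\bullet})\otimes\C(s),\nabla)$. Let $\La_a\subset H$ be the $R$-submodule generated by the classes of
$$hf^a\,\ddd x\q\hbox{for}\,\,\,h\in\C[X][\ell_0^{-1}],$$
where $\ddd x=\ddd x_1\wedge\dots\wedge\ddd x_n$. By integration by parts, $\La_a$ is the image of $M_a[\ell_0^{-1}]\,\ddd x$ in $H$. Hence $\La_a=\La_1$ for $a\ges 1$, and $\La_{-1}$ contains the classes of all regular $n$-forms on $U$.
\ms\nin
{\bf Proposition~1.4.} {\it For $a<b$, the number $\ex(M_a/M_b)$ is the maximum, over the nonempty flats $F$, of the numbers $\ex(\La_a/\La_b)$ defined for $f_F$.}
\ms\nin
{\it Proof.} Clearly $\ex(\La_a/\La_b)\les\ex(M_a/M_b)$, and the right-hand side does not increase when $f$ is replaced by $f_F$. Suppose $m:=\ex(M_a/M_b)>0$, and replace $f$ by $f_F$ for a minimal flat giving the same value $m$. Then $\si^{m-1}(M_a/M_b)$ is nonzero and supported at the origin.
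\sk
For a $\D_X$-module $L$, let $\Phi^i(L)$ be the $i$th cohomology of its algebraic de Rham complex on $X\setminus\{\ell_0=0\}$ twisted by $\ell_0^{\gamma}$. If $L$ is $M/\si M$ or a subquotient of $M/M_1$, then
$$\Phi^i(L)=0\q\hbox{for}\,\,\,i\ne n.\leqno(1.4.1)$$
Indeed, the perverse sheaf of $L$ is constructible for the stratification defined by $D$. In $\bP^n$ this stratification is locally a product in the directions normal to $\{\ell_0=0\}$ and to the hyperplane at infinity. The Euler vector field acts locally finitely on $L$ with rational eigenvalues. So after the twist, each eigenvalue of the monodromy around either hyperplane is $\exp(\pm 2\pi i\gamma)$ times a root of unity, and is different from $1$. Cohomology thus agrees with cohomology with compact supports, and (1.4.1) follows from Artin's vanishing theorem \cite{BBD}.
\sk
By (1.4.1) for $M/\si M$, the $R$-module $\Phi^n(M)$ is torsion-free, and hence equal to $\La_{-1}$. By (1.4.1) for the subquotients of $M/M_1$, we get $\Phi^n(M_a/M_b)=\La_a/\La_b$ and
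$$\si^{m-1}(\La_a/\La_b)=\Phi^n\bigl(\si^{m-1}(M_a/M_b)\bigr).$$
This is nonzero since $\ell_0(0)\ne 0$. The proposition follows.
\ms\nin
{\bf 1.5.~Logarithmic complexes.} The variety $U$ is the complement of an arrangement in $\bP^n$ indexed by $I'=I\cup\{0,\infty\}$. Since $\ell$ is general, $I'$ is connected, and its proper dense flats are $\{0\}$, $\{\infty\}$ and the dense flats $F\subset I$. Blowing up the corresponding subspaces in order of increasing dimension, we get a smooth compactification $\tY$ of $U$. Its boundary $\tB$ has simple normal crossings, with components $E_0$, $E_{\infty}$ and the $E_F$, see \cite{DCP}.
\sk
For a divisor $P$ supported on $\tB$, put
$$\Om(P)=\bigl(\Om^{\bullet}_{\tY}(\log\tB)(P)\otimes R,\nabla\bigr).$$
We recall a standard fact, which holds over any coefficient ring (see \cite{De}). For a component $E$ of $\tB$, the residue of $\nabla$ on $\Oc(P)$ along $E$ acts homotopically to zero on $\Om(P)/\Om(P-E)$, the homotopy being contraction with the normal Euler field. So this quotient is acyclic if the residue is invertible. In particular, the coefficients of $E_0$ and $E_{\infty}$ in $P$ do not affect the cohomology, and $H^n(\tY,\Om(P))\otimes_R\C(s)=H$ for all $P$. We claim that
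$${\rm Im}\bigl(H^n(\tY,\Om(P))\to H\bigr)=\La_1\q\hbox{if}\,\,\,{\rm ord}_{E_F}P\les-2|F|\,\,\,\hbox{for all}\,\,F.\leqno(1.5.1)$$
For $a\gg 0$ each generator of $\La_a=\La_1$ is a section of $\Om(P)$, after raising the coefficients of $E_0,E_{\infty}$. For the other inclusion we may assume $P=-2\,{\rm div}(f)$. The sheaves $\Om^p_{\tY}(\log\tB)$ have no higher cohomology \cite{ESV}. So every class is represented by $f^2$ times a logarithmic $n$-form, and belongs to $\La_1$.

\bs\bs
\centerline{\bf 2. Upper bounds}
\bs\nin
In this section we show that a stratum of the resolution contributes to the nearby cycles only if its connected refinement satisfies the divisibility condition defining $c(e)$.
\ms\nin
{\bf 2.1.~Nearby cycles on the resolution.} Let $\pi:\tX\to X$ be obtained by blowing up all the $X_F$ ($F\ne\emptyset$), dense or not, in order of increasing dimension. The components $G_F$ of $\pi^{-1}(D)$ are indexed by the nonempty flats. The orders of $\pi^*f$ and $\pi^*\ddd x$ along $G_F$ are $|F|$ and $r(F)-1$. The nonempty intersections $G_S=\bigcap_{F\in S}G_F$ correspond to the chains $S=\{F_1,\dots,F_k\}$, and
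$$G_S=Z_1\times\dots\times Z_k\times Z.\leqno(2.1.1)$$
Here $Z_p$ and $Z$ are obtained in the same way from $\bP(X_{F_{p-1}}/X_{F_p})$ and $X_{F_k}$, and $\pi|_{G_S}$ factors through $Z$, see \cite{DCP}.
\sk
Call $S$ {\it resonant} if $e$ divides $|F|$ for all $F\in S$. Let $\tpsi=\psi_{\pi^*f,\la}\C_{\tX}[n-1]$, and let $W$ be its monodromy filtration centered at $0$. It is well known (see \cite{St}, \cite[Section~3]{Sa1}) that $\Gr^W_i\tpsi$ is a direct sum of intersection complexes
$$\IC_S:=\IC(G_S,\Lc_S)\q\hbox{with $S$ resonant and}\,\,\,|S|>|i|.\leqno(2.1.2)$$
Here $\Lc_S$ has rank one, and its monodromy around $G_F\cap G_S$ ($F\notin S$) is $\la^{\pm|F|}$.
\ms\nin
{\bf Lemma~2.2.} {\it Let $S$ be resonant. If some minor of $S$ has a component $C$ such that $e$ does not divide $|C|$, then $R\pi_*\IC_S=0$.}
\ms\nin
{\it Proof.} Let $C$ be a component of $F_p/F_{p-1}$. It is not the whole minor, since $e$ divides $d_p$. Scaling the direct summand of $X_{F_{p-1}}/X_{F_p}$ belonging to $C$ defines an action $\mu$ of $\C^*$ on $Z_p$, and hence on $G_S$. It preserves the $G_F\cap G_S$ and the fibers of $\pi$. The closure of a general orbit meets $G_{F_{p-1}\cup C}$ transversally at a general point. Therefore
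$$\mu^*\IC_S\cong K\boxtimes\IC_S,$$
where $K$ is the local system on $\C^*$ with monodromy $\la^{\pm|C|}\ne 1$. Taking direct images to $\C^*\times X$, we get $\C\boxtimes R\pi_*\IC_S\cong K\boxtimes R\pi_*\IC_S$. This is possible only if $R\pi_*\IC_S=0$.
\ms\nin
{\bf Proposition~2.3.} {\it We have $\nu_{\beta}\les c(e)$. If $j\ges n-2$, then $m_{\beta}\les c_{\beta}$.}
\ms\nin
{\it Proof.} Put $c=c(e)$. If $R\pi_*\IC_S\ne 0$, then Lemma~(2.2) and the connected refinement of $S$ show that $|S|\les c$. So $R\pi_*\Gr^W_i\tpsi=0$ for $|i|\ges c$. The filtration induced on the perverse sheaf $R\pi_*\tpsi=\psi_{f,\la}\C_X[n-1]$ thus has nonzero graded pieces only for $|i|<c$. Since $N$ lowers it by $2$, we get $N^c=0$.
\sk
For the second assertion, call $F$ {\it active} if $\beta|F|\ges r(F)$. Let $\iota$ be the inclusion into $\tX$ of the complement of the $G_F$ with $F$ not active. It is an affine morphism. Let $\psi'\subset\tpsi$ be the image of $\iota_!\iota^*\tpsi$, filtered by the images of the $\iota_!\iota^*W_i\tpsi$. By (2.1.2), each composition factor of its $i$th graded piece is an $\IC_S$ such that $S$ contains more than $|i|$ active flats.
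\sk
Regard $\tpsi$ as a right $\D_{\tX}$-module, and let $u$ be its section defined by $\pi^*(f^s\ddd x)$. Then $u$ belongs to $\psi'$. Indeed, $\tpsi/\psi'$ is supported on the non-active divisors, so locally $\psi'$ contains the product of $u$ with high powers of their equations $y_F$. The exponent of $y_F$ in $u$ is $r(F)-1+|F|s$, which is greater than $-1$ at $s=-\beta$. Hence we recover $u$, up to a unit of $R$, by differentiating in local coordinates in which $\pi^*f$ is a monomial.
\sk
As in \cite{Ka1}, $u$ defines a section of the $0$th direct image of $\psi'$, and this section maps to the generator of $M_0/M_1\subset M/M_1$. The first argument, applied to $\psi'$, now gives $m_{\beta}\les k$. Here $k$ is the largest number of active flats in a resonant chain $S$ with $R\pi_*\IC_S\ne 0$ (and $k=0$ if there is no such chain).
\sk
It remains to show $k\les c_{\beta}$. Let $F_1\subset\dots\subset F_k$ be the active flats of such an $S$. Each component $C$ of a minor of this subchain is a union of components of minors of $S$. So $e$ divides $|C|$ by Lemma~(2.2), and $\beta|C|$ is an integer $\ges j$. If $k=1$, some component of $F_1$ is active, and $c_{\beta}\ges 1$. Assume $k\ges 2$. As $f$ is reduced and $e\ges 2$, the components of $F_1$ have rank $\ges 2$. Therefore every $C$ has rank at most $n-2\les j$, unless $C=F_1$, which is active. Thus the connected refinement satisfies (0.2), the last inequality there being automatic for $\beta<1$. This proves Proposition~(2.3).

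\bs\bs
\centerline{\bf 3. Lower bounds}
\bs\nin
In this section we attach to a connected chain of length $k$ a cohomology class that is not annihilated by $\si^{k-1}$ modulo $\La_1$.
\ms\nin
{\bf 3.1.~The log canonical model.} Use homogeneous equations $\ell_i$ ($i\in I'$) to embed $U$ in the torus $T=(\C^*)^{I'}/\C^*$. For $F\subset I'$, let $w_F\in\R^{I'}/\R(1,\dots,1)$ be the class of its characteristic vector. The Bergman fan $\Sigma$ is a subfan of the normal fan of the matroid polytope of $I'$. Its support is the union of the cones spanned by the $w_F$ with $F$ running over a chain of flats. Let $Y$ be the closure of $U$ in the toric variety $X_{\Sigma}$, and $B=Y\setminus U$. This is Kapranov's visible contour \cite{Kap}. We use the following facts, see \cite[Theorem~2.2]{HKT}, \cite[Theorem~1.5]{Te} and \cite{FeSt}.
\sk\nin
(a) The variety $Y$ is projective, the multiplication $T\times Y\to X_{\Sigma}$ is smooth and surjective, and $K_Y+B$ is an ample Cartier divisor. The bundle $\Om^1_Y(\log B)$ is generated by the $\dlog(\ell_i/\ell_{i'})$.
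\sk\nin
(b) Every ray of $\Sigma$ is spanned by some $w_F$ with $F$ a proper dense flat of $I'$. There is a morphism $\rho:\tY\to Y$ induced by a subdivision of $\Sigma$.
\sk\nin
(c) For a chain of proper nonempty flats $F_1\subset\dots\subset F_k$ of $I'$, the smallest cone of $\Sigma$ containing the $w_{F_p}$ is dual to the polytope of the direct sum of the minors $F_p/F_{p-1}$ and $I'/F_k$. If these minors are connected, it has dimension $k$.
\sk
By (a) the pair $(Y,B)$ is toroidal. For $\tau\in\Sigma$ let $Y_{\tau}$ be the corresponding closed stratum, and $V_{\tau}$ the complex span of $\tau$. Let $\Theta$ and $\Theta_{\tau}$ be the logarithmic tangent bundles of $Y$ and $Y_{\tau}$. There is an exact sequence
$$0\to V_{\tau}\otimes\Oc_{Y_{\tau}}\to\Theta|_{Y_{\tau}}\to\Theta_{\tau}\to 0.\leqno(3.1.1)$$
In particular $L=\det\Theta_{\tau}^{\vee}$ is ample. The Kodaira-Saito vanishing theorem \cite[Proposition~2.33]{Sa1}, applied to the direct image of the constant Hodge module on the open stratum, gives
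$$H^q(Y_{\tau},\Om^p_{Y_{\tau}}(\log)\otimes L^{-1})=0\q\hbox{for}\,\,\,p+q<\dim Y_{\tau}.$$
(The graded de Rham complex of this Hodge module consists of the sheaves of logarithmic forms, as one sees on a toroidal resolution.) Equivalently $H^q(Y_{\tau},\bigwedge^p\Theta_{\tau})=0$ for $q<p$. By (3.1.1) we get
$$H^q\bigl(Y_{\tau},\hbox{$\bigwedge$}^p\Theta|_{Y_{\tau}}\bigr)=0\q\hbox{for}\,\,\,q-p<-\dim\tau.\leqno(3.1.2)$$
\ms\nin
{\bf Proposition~3.2.} {\it Let $F_1\subset\dots\subset F_k=I$ be a connected chain such that $e$ divides every $d_p$. Choose integers $b_i$ with
$$\sum_{i\in F_p\setminus F_{p-1}}b_i=\beta d_p-r_p\q(1\les p\les k),$$
and put $\theta=\prod_{i\in I}\ell_i^{b_i}\,\ddd x$. Then $\si^{k-1}[\theta]\notin\La_1$.}
\ms\nin
{\it Proof.} We divide the argument into four steps.
\sk\nin
{\bf Step 1: The complex $\Kc$.} Let $\Kc$ be the complex on $Y$ having $\bigwedge^p\Theta\otimes R$ in degree $-p$, with the differential $\Delta$ that corresponds to $\nabla$ under contraction with $\theta$. The section $1$ of $\Kc^0$ corresponds to $\theta$. Let $P$ be the divisor on $\tY$ such that $\theta$ generates $\Om^n_{\tY}(\log\tB)(P)$. Since $\rho$ is toroidal, we have
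$$R\rho_*\Om(P)[n]=\Kc,\q R\rho_*\Om(P-\tB)[n]=\Oc_Y(-B)\otimes\Kc.$$
By (3.1.2) for $\tau=0$, we have $H^{-1}(Y,\Kc/\si\Kc)=0$. So $H^0(Y,\Kc)$ is torsion-free, and is a submodule of $H$. By (1.5.1) we get
$$\La_1\subset{\rm Im}\bigl(H^0(Y,\Oc_Y(-B)\otimes\Kc)\to H^0(Y,\Kc)\bigr).\leqno(3.2.1)$$
\sk\nin
{\bf Step 2: The subfan $\Sigma_0$.} Let $\tau\in\Sigma$, and let $J\subset I'$ be a basis that is a vertex of the face dual to $\tau$. Then $|J\cap F|=r(F)$ whenever $w_F\in\tau$. On the chart of $\tau$, the line bundle $\Om^n_Y(\log B)$ is generated by the exterior product $\omega_J$ of the $\dlog(\ell_i/\ell_{i_0})$, where $i_0\in J$ is fixed and $i\in J\setminus\{i_0\}$. The quotient $f^s\ell_0^{\gamma}\theta/\omega_J$ is a monomial in the $\ell_i$. Its exponent defines a linear form $A+\si v$ on $V_{\tau}$, independent of $J$. For a flat $F\subset I$ with $w_F\in\tau$ we have
$$A(w_F)=r(F)+\sum_{i\in F}(b_i-\beta),\q v(w_F)=|F|,$$
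whereas $A(w_{\{0\}})$ and $A(w_{\{\infty\}})$ are irrational.
\sk
Let $\Sigma_0$ be the subfan of the cones on which $A$ vanishes. By (b), $v$ is positive on each ray of $\Sigma_0$. The minor $I'/I$ has rank one, and is therefore connected. By (c), the $w_{F_p}$ lie in a cone $\tau$ of dimension $k$, and they span $V_{\tau}$. Since $A(w_{F_p})=0$ for all $p$, this cone is in $\Sigma_0$. Thus the largest dimension $m$ of a cone of $\Sigma_0$ is at least $k$.
\sk\nin
{\bf Step 3: Restriction to a stratum.} Let $\tau\in\Sigma_0$ with $t=\dim\tau\ges 1$, and put $\Kc_{\tau}=\Kc\otimes\Oc_{Y_{\tau}}$. This is a complex, since logarithmic vector fields preserve the ideal of $Y_{\tau}$. In a local toric model, the elements of $V_{\tau}$ are given by commuting vector fields of the torus. This shows that $\bigwedge^{\bullet}V_{\tau}\otimes R$ is a subcomplex of $\Kc_{\tau}$ on which
$$\Delta=\pm\si\,i_v,$$
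where $i_v$ is contraction with $v$. It also shows that exterior multiplication by $w\in V_{\tau}$ is, up to signs, a homotopy between $\si v(w)$ and $0$ on $\Kc_{\tau}$. So $\si$ annihilates the cohomology of $\Kc_{\tau}$.
\sk
By (3.1.2) we have $H^i(\Kc_{\tau}/\si\Kc_{\tau})=0$ for $i<-t$, where cohomology is taken over $Y_{\tau}$. Hence $\si$ is injective on $H^i(\Kc_{\tau})$ for $i\les-t$, and
$$H^i(\Kc_{\tau})=0\q\hbox{for}\,\,\,i\les-t.\leqno(3.2.2)$$
A generator $\xi$ of $\bigwedge^tV_{\tau}$ defines a nonzero class in $H^{-t}(\Kc_{\tau}/\si\Kc_{\tau})$. Indeed, it is nonzero in the $E_1$-term of the hypercohomology spectral sequence, and this term vanishes in total degree $-t-1$ by (3.1.2). The connecting morphism to $H^{1-t}(\Kc_{\tau})$ is injective by (3.2.2). We conclude that
$$[i_v\xi]\ne 0\q\hbox{in}\,\,\,H^{1-t}(\Kc_{\tau}).\leqno(3.2.3)$$
\sk\nin
{\bf Step 4: The cellular complex.} Orient the cones of $\Sigma_0$, each ray in its own direction. Let $\Qc$ be the total complex of
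$$\bigoplus_{\dim\tau=1}\Kc_{\tau}\buildrel\delta\over\longrightarrow\bigoplus_{\dim\tau=2}\Kc_{\tau}\buildrel\delta\over\longrightarrow\cdots\buildrel\delta\over\longrightarrow\bigoplus_{\dim\tau=m}\Kc_{\tau}.$$
Here $\tau$ runs over $\Sigma_0$, the first column has degree $0$, and $\delta$ is the sum of the restrictions with the incidence signs. Restriction gives a morphism ${\rm res}:\Kc\to\Qc$ vanishing on $\Oc_Y(-B)\otimes\Kc$. By (3.2.1), it suffices to prove $\si^{m-1}{\rm res}(1)\ne 0$ in $H^0(Y,\Qc)$.
\sk
For $\tau\in\Sigma_0$ of dimension $t$, let $\xi_{\tau}\in\bigwedge^tV_{\tau}$ be $t!$ times the oriented volume of the pyramid $\tau\cap\{v\les 1\}$. If $\tau$ is simplicial with generators $w_1,\dots,w_t$ satisfying $v(w_i)=1$, then $\xi_{\tau}=\pm w_1\wedge\dots\wedge w_t$. In this case $i_v\xi_{\tau}$ is the signed sum of the $\xi_{\tau'}$ over the facets $\tau'$ of $\tau$. The same formula follows in general by triangulating $\tau$. Put
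$$x_t=(\xi_{\tau})_{\dim\tau=t},\q y_t=i_vx_t.$$
Then $y_1={\rm res}(1)$, $\delta x_t=y_{t+1}$ and $\Delta x_t=\pm\si y_t$. So the total differential of $x_t$ is $y_{t+1}\pm\si y_t$, and
$$\si^{m-1}[{\rm res}(1)]=\pm[y_m]\q\hbox{in}\,\,\,H^0(Y,\Qc).$$
Let $\Qc'\subset\Qc$ be the last column. By (3.2.3), $y_m$ is nonzero in $H^0(Y,\Qc')$. By (3.2.2), we have $H^{-1}(Y,\Qc/\Qc')=0$, so $H^0(Y,\Qc')$ injects into $H^0(Y,\Qc)$. This proves Proposition~(3.2).
\ms\nin
{\bf Corollary~3.3.} {\it We have $\nu_{\beta}\ges c(e)$ and $m_{\beta}\ges c_{\beta}$.}
\ms\nin
{\it Proof.} Take a connected chain of length $k\ges 1$ with all $d_p$ divisible by $e$. Replacing $f$ by $f_{F_k}$, we may assume $F_k=I$. Since $[\theta]\in\La_{-1}$, Propositions~(1.4) and (3.2) give $\nu_{\beta}\ges k$. If the chain satisfies (0.2) for $\al=\beta$, we can choose all $b_i\ges 0$. Then $[\theta]\in\La_0$, and $m_{\beta}\ges k$.

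\bs\bs
\centerline{\bf 4. Proof of Theorem~2}
\bs\nin
In this section we show that the intersection pairing between the lattices generated by $f^s$ and $f^{-s-1}$ has no pole at $s=-\beta$, and deduce Theorem~2 by duality.
\ms\nin
{\bf 4.1.~Intersection pairings.} Let $Z$ be a smooth projective variety of dimension $m$ with a simple normal crossing divisor $B$. Let $R'$ be a discrete valuation ring containing $\C$, with uniformizer $t$. Let $\nabla=\ddd+\omega$, where $\omega$ is a closed logarithmic $1$-form with coefficients in $R'$, none of whose residues is an integer. Define $\Om(P)$ as in (1.5), and define $\Om'(P)$ by using $\ddd-\omega$. By Serre duality, the exterior product identifies
$$R\Gamma(Z,\Om(P))=R{\rm Hom}_{R'}\bigl(R\Gamma(Z,\Om'(-P-B)),R'\bigr)[-2m].\leqno(4.1.1)$$
Over the fraction field of $R'$ this gives a perfect pairing $\langle\,\,,\,\rangle$ between the $m$th cohomology groups of the two connections on $Z\setminus B$, independent of $P$. It is the twisted intersection pairing, compare \cite{ChMa}.
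\sk
Call a component $E$ of $B$ {\it resonant} if the residue of $\omega$ along it is congruent to an integer modulo $t$. Assume that the resonant components are pairwise disjoint, and that for each of them the residue differs from that integer by a uniformizer. Let $\eta,\eta'$ be $m$-forms on $Z\setminus B$ with coefficients in $R'$. Modulo $t$ they have residue classes $\Res_E\,\eta$ and $\Res_E\,\eta'$ in the twisted cohomology of the open part $E^{\circ}$ of a resonant component. These can be paired on $E$, because the components meeting $E$ are not resonant.
\ms\nin
{\bf Lemma~4.2.} {\it If $\langle\Res_E\,\eta,\Res_E\,\eta'\rangle=0$ for all resonant $E$, then $\langle\eta,\eta'\rangle\in R'$.}
\ms\nin
{\it Proof.} Let $B_0$ be the sum of the resonant components. Choose $P$ so that the residues on $\Oc(P)$ along $B_0$ lie in $tR'$. Raising the pole orders further does not change the cohomology. So $\eta$ and $\eta'$ define classes of $\Om(P)$ and $\Om'(-P-B+B_0)$.
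\sk
By the homotopy recalled in (1.5), multiplication by $t$ on the latter complex lifts, in the derived category, to a morphism
$$\mu:\Om'(-P-B+B_0)\to\Om'(-P-B).$$
Thus $t\langle\eta,\eta'\rangle=\langle\eta,\mu\eta'\rangle$ belongs to $R'$. The homotopy is contraction with the normal Euler field. Hence, modulo $t$ and up to a unit on each component, $\mu$ is the residue followed by the coboundary morphism from $B_0$. This coboundary morphism is dual to the residue under (4.1.1). So $t\langle\eta,\eta'\rangle$ modulo $t$ is a linear combination of the $\langle\Res_E\,\eta,\Res_E\,\eta'\rangle$, and the lemma follows.
\ms\nin
{\bf 4.3.~Residues along an edge.} From now on we write the multivalued factors together with the forms. For a flat $F$ and exponents $a=(a_i)$, put
$$a_F=\sum_{i\in F}a_i,\q\ell_F^{\,a}=\prod_{i\in F}\ell_i^{a_i},\q\ell_F^{\,-a-1}=\prod_{i\in F}\ell_i^{-a_i-1}.$$
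Let $\varpi_F$ be the contraction of a constant volume form on $X/X_F$ with the Euler vector field.
\sk
Let $F$ be dense. Choose linear coordinates $(y,z)$ with $X_F=\{y=0\}$. Then $E_F^{\circ}$ is the product of the complement $U_F$ of $\{f_F=0\}$ in $\bP(X/X_F)$ with an open subset of $X_F$. Consider a form
$$\ell_F^{\,a}\,\varphi(y,z)\,\ddd y\wedge\ddd z,$$
where $\varphi$ is a polynomial times powers of the linear functions not vanishing on $X_F$. Let $\varphi=\sum_{k\ges 0}\varphi_k$ be its Taylor expansion, with $\varphi_k$ a homogeneous polynomial of degree $k$ in $y$. If $a_F=-r(F)-k$ with $k\in\Z$, the residue along $E_F$ is the coefficient of the logarithmic differential of the radial coordinate. It is therefore the class of
$$\ell_F^{\,a}\,\varphi_k(y,z)\,\varpi_F\wedge\ddd z,\leqno(4.3.1)$$
and it vanishes if $k<0$. For a form with the factor $\ell_F^{\,-a-1}$ instead of $\ell_F^{\,a}$, we get in the same way the Taylor coefficient of degree $k'$, where
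$$k+k'=|F|-2r(F).\leqno(4.3.2)$$
If $r(F)=1$, then $|F|=1$ since $f$ is reduced. In that case $k+k'=-1$, so one of the two residues vanishes.
\ms\nin
{\bf Proposition~4.4.} {\it Let $F$ be a dense flat with $r=r(F)\ges 2$. Let $g,g'$ be homogeneous polynomials on $X/X_F$ whose degrees $k,k'$ satisfy $(4.3.2)$. Then, on $U_F$,
$$\bigl\langle\,g\,\ell_F^{\,a}\,\varpi_F,\,\,g'\ell_F^{\,-a-1}\varpi_F\,\bigr\rangle=0$$
as a rational function on the affine space $\{a\in\C^F\mid a_F=-r-k\}$.}
\ms\nin
{\it Proof.} Denote this function by $Q(a)$. We argue by induction on $r$, using the compactification of $U_F$ obtained by blowing up the dense edges. The poles of $Q$ can only be hyperplanes on which $a_{F'}$ is an integer, for a dense flat $F'\subsetneq F$. At the generic point of such a hyperplane, the resonant components are $E_{F'}$ and possibly $E_{F\setminus F'}$. These are disjoint since $F$ is dense.
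\sk
By (4.3.1) and the K\"unneth formula, the pairing of the residues along either component is a sum of products. Each product has as a factor a pairing of the type in the proposition, for a flat of smaller rank. This factor vanishes by induction, or by the end of (4.3) in rank one. By Lemma~(4.2), $Q$ has no poles. So it is a polynomial.
\sk
Now put $a=a^0+b/t$, where $a^0$ is an integral point of the affine space, $b_F=0$, and $b_{F'}\ne 0$ for all dense $F'\subsetneq F$. The differential $t\nabla$ is defined over $\C[t]_{(t)}$, and its residues on every $\Oc(P)$ are units. So the complexes $\Om(P)$ with differential $t\nabla$ are all quasi-isomorphic over this ring, and (4.1.1) holds for them. The resulting pairing $Q_t$ of our two forms is therefore regular at $t=0$.
\sk
Multiplication of $p$-forms by $t^p$ transforms $\nabla$ into $t\nabla$, and it multiplies the pairing by $t^{r-1}$. Both forms have degree $r-1$, so we get
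$$Q(a^0+b/t)=t^{r-1}Q_t.$$
Thus the polynomial $Q$ tends to $0$ at infinity along a general line through $a^0$. Hence $Q=0$. This proves Proposition~(4.4).
\ms\nin
{\bf 4.5.~End of the proof.} For $h,h'\in\C[X][\ell_0^{-1}]$, consider on $\tY$ the pairing
$$\bigl\langle\,h\,\ell_I^{\,a}\,\ell_0^{\gamma}\,\ddd x,\,\,h'\ell_I^{\,-a-1}\ell_0^{-\gamma}\,\ddd x\,\bigr\rangle\in\C(a_1,\dots,a_d).\leqno(4.5.1)$$
At the generic point of a hyperplane on which $a_F$ is an integer, with $F$ dense, only $E_F$ is resonant. By (4.2), (4.3) and (4.4), this hyperplane is not a pole. So all the poles satisfy $a_I+\gamma\in\Z$, and (4.5.1) is regular at the point $(-\beta,\dots,-\beta)$.
\sk
Let $\La'_a$ be the lattices of (1.3) formed with $s'=-s-1$ and $-\gamma$ in place of $s$ and $\gamma$. Note that $s'=-(1-\beta)$ at $\si=0$. Restricting (4.5.1) to the line $a_i=s$, we obtain
$$\langle\La_0,\La'_0\rangle\subset R.$$
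Put $m=m_{2-\beta}$. By (1.2.1) and Proposition~(1.4) applied to $1-\beta$, we have $\si^m\La'_{-1}\subset\La'_0$. Hence
$$\langle\si^m\La_0,\La'_{-1}\rangle\subset R.\leqno(4.5.2)$$
\sk
Take $P$ as in (1.5.1). The image of $H^n(\tY,\Om'(-P-\tB))$ lies in $\La'_{-1}$, as one sees by restricting to the affine variety $U$. Since $R$ is a discrete valuation ring, (4.1.1) gives a surjection
$$H^n(\tY,\Om(P))\to{\rm Hom}_R\bigl(H^n(\tY,\Om'(-P-\tB)),R\bigr).$$
The pairing is perfect over $\C(s)$, so (4.5.2) and (1.5.1) imply $\si^m\La_0\subset\La_1$. The same holds for each $f_F$ with the same $m$, because $b_{f_F}(s)$ divides $b_f(s)$. By Proposition~(1.4) we get $m_{\beta}\les m$. This proves Theorem~2.

\bs\bs
\centerline{\bf 5. Proofs of the remaining assertions}
\bs\nin
In this section we combine the preceding results, and compare them with some examples.
\ms\nin
{\bf 5.1.~Proofs of Theorems~1 and 3.} A maximal chain of flats is connected, so $c(1)=c_1=n$. The case $e=1$ then follows from $m_1=n$, since the nilpotency order of $N$ lies between $m_1$ and $n$, see \cite[Theorem~1 and (1.1.3)]{Sa2}.
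\sk
Assume $e\ges 2$. Theorem~3 follows from Proposition~(2.3) and Corollary~(3.3). By (1.2.2) it implies $m_{\al}\les c(e)$. For $\al<1$, the other assertions of Theorem~1 are contained in (2.3) and (3.3). For $\al>1$, Theorem~2 gives
$$c_{\al}=c_{2-\al}\les m_{2-\al}\les m_{\al}.$$
Finally, suppose $\min(j,2e-j)\ges n$. If $e$ divides $d_p$, then both $\al d_p$ and $(2-\al)d_p$ are at least $n\ges r_p$. So $c_{\al}=c(e)$, and the two bounds agree. This completes the proof.
\ms\nin
{\bf 5.2.~Proof of Corollary~1.} By (0.1), the non-integral roots of $b_f(-s)$ are simple, lie in $\frac{1}{d}\Z$, and are at least $n/d$. Since $1-1/d$ is one of them, we have $c(d)\ges 1$. So $I$ is dense.
\sk
Assume $D$ is not generic. Then there is a proper dense flat of rank $\ges 2$. Let $F$ be a maximal one. We claim that $I/F$ is connected. Otherwise $I/F=C\oplus C'$, so that the linear spans of $F\cup C$ and $F\cup C'$ intersect in that of $F$. The flat $F\cup C$ is not dense by maximality. So it has a component disjoint from $F$. This is then a direct summand of $I$, which is a contradiction.
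\sk
Put $e=|F|$, so that $e>r(F)\ges 2$. Since $c(e)\ges 1$, Theorem~3 and (1.2.2) give a root with denominator $e$. Hence $e$ divides $d$, and the chain $F\subset I$ shows that $c(e)\ges 2$. By (1.2.2) again,
$$m_{1/e}+m_{1+1/e}\ges 2.$$
Therefore $m_{1/e}=1$, and $d\ges ne$. For $\al=1-1/e$ we now have
$$\al|F|=e-1\ges r(F),\q\al(d-e)\ges(n-1)(e-1)\ges n-r(F).$$
Thus $m_{\al}\ges c_{\al}\ges 2$, contradicting (0.1).
\ms\nin
{\bf 5.3.~Proof of Corollary~2.} For $\al\les 1$, Theorem~1 has no exceptions when $n=3$. Let $\al=\beta+1=j/e\in(1,2)$ in lowest terms. The first flat of a chain counted by $c(e)$ has rank $\ges 2$. So $c(e)\les 2$, and $c(e)=2$ only if $e$ divides $d$.
\sk
Suppose first that $-\al$ is a root of $b_{f_F}(s)$ for a flat $F$ of rank $2$. By (0.1), the chain consisting of $F$ satisfies (0.2). If $e$ divides $d$, so does the chain $F\subset I$, whose second minor has rank one. In both cases $c_{\al}=c(e)=m_{\al}$.
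\sk
Otherwise $M_{-1}/M_0$ is supported at the origin. The Euler vector field then acts on it semisimply with integral eigenvalues, and it multiplies the generator by $d(s-1)$. Hence $m_{\al}\les 1$. Assume $m_{\al}=1$. Then $\al=2-k/d$ with $k\in\Z$, and $k\ges 2$ by \cite[Theorem~1]{Sa2}. Moreover $I$ is dense, since otherwise $b_f(s)$ would divide $(s+1)b_{f_F}(s)$ for some $F$ of rank $2$. If $k\ges 3$, the chain consisting of $I$ satisfies (0.2), and $c_{\al}=1$. So $m_{\al}\ne c_{\al}$ only if $\al=2-2/d$, $m_{\al}=1$ and $c_{\al}=0$.
\ms\nin
{\bf Examples~5.4.} (i) Consider an arrangement of $9$ lines in $\bP^2$ with only double and triple points, and with at least one triple point. Corollary~2 gives
$$b_f(s)=(s+1)\prod_{i=2}^{4}\Bigl(s+\frac{i}{3}\Bigr)\prod_{i=3}^{15}\Bigl(s+\frac{i}{9}\Bigr)\cdot\Bigl(s+\frac{16}{9}\Bigr)^{\varepsilon}.$$
This agrees with the polynomials of Walther's two arrangements listed in \cite[Remark~4.14(iv)]{Sa2}.
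\sk
(ii) Let $n=4$, let $l_1,\dots,l_4$ be general linear forms in $x,y$, and put
$$f=xy(x+y)\,z(z+l_1)\,w(w+l_2)(w+l_3)(w+l_4).$$
The dense flats whose cardinality is divisible by $3$ are $I$ and the flat $F$ of the first three factors. The bound of \cite[Theorem~2]{Sa2} for denominator $3$ is therefore $2$. However, $I/F$ is not connected, and $c(3)=1$. So all roots with denominator $3$ are simple.
\ms\nin
{\bf Remarks~5.5.} (i) The minors of a chain of length $k$ have rank at most $n-k+1$. So the equality $m_{j/e}=c(e)$ holds under the weaker assumption $\min(j,2e-j)>n-c(e)$.
\sk
(ii) Let $n=3$, $\la\ne 1$ and $\la^d=1$. If $\la$ is a local monodromy eigenvalue at some point of the line arrangement, then $c(e)=2$, and $N\ne 0$ by Theorem~3. By \cite[Remark~3.7(ii)]{Sa2}, the $\la$-eigenspace of the first Milnor cohomology then has dimension strictly less than the sum of the local ones. This is the case of line arrangements of the conjecture in \cite[Remark~3.7(iii)]{Sa2}, where a related argument of Kloosterman is mentioned.
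\sk
(iii) L\H{o}rincz and Yang \cite{LoYa} show that the pole order of the distribution $|f|^{2s}$ at $s=-\al$ equals the nilpotency order of $N$, provided that $b_f(s)$ has no root in $-\al-\Z_{>0}$. By Theorem~3, this pole order is $c(e)$ for every rational $\al\ges 1$ with denominator $e$.

\end{document}
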